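\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Empty congruent polygons in planar point sets}
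\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many pairwise congruent triangles can $n$ points in the plane span, if no triangle may contain a further point of the set? Brass conjectured a linear bound, and Dumitrescu, Pach, and T\'oth refuted it with a lower bound of order $n\log n$. We show that the answer is not even $n^{1+o(1)}$: it is at least $n^{1+\delta}$ for an absolute constant $\delta>0$ and all large $n$, and at least $n^{1.0036}$ for infinitely many $n$. More generally, every finite planar pattern has affine images with a polynomially superlinear number of empty congruent copies. The proof adapts the number field construction of Bhattacharya and Goenka, combining it with primitive directions, random deletion, and a flattening of the pattern.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Counting the congruent copies of a pattern among $n$ points is a classical theme of discrete geometry; see \cite{BP} and \cite[Chapter~6]{BMP}. A natural variant, which arises in pattern recognition~\cite{Bra}, counts only the copies that are not obstructed by other points. We call a subset $Q$ of a finite set $P\subset\R^2$ \emph{empty} in $P$ if $P\cap\conv(Q)=Q$. This forbids further points on the boundary as well as in the interior, so our lower bounds hold under either of the usual conventions. For a finite set $S\subset\R^2$, let $h_S(n)$ be the largest number of empty congruent copies of $S$ in a set of $n$ points. Let $h(n)$ be the maximum of $h_S(n)$ over all vertex sets $S$ of nondegenerate triangles.

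Without the emptiness condition, the problem is closely tied to Erd\H{o}s's unit distance problem~\cite{Erd}. If $u(n)$ is the maximum number of unit distances among $n$ points, then a pattern with at least two points has at most $4u(n)$ congruent copies, and $u(n)=O(n^{4/3})$ by a theorem of Spencer, Szemer\'edi, and Trotter~\cite{SST}. In 2026, OpenAI~\cite{OpenAI} used towers of number fields to prove that $u(n)$ is polynomially superlinear (see also \cite{ABG}), and Sawin~\cite{Saw} obtained an explicit exponent. Bhattacharya and Goenka~\cite{BG} then proved the same for the number of congruent copies of an arbitrary pattern. Such towers have also been applied to the sum-product problem~\cite{BSSZ}, the Elekes--R\'onyai problem~\cite{Poh}, subsets with distinct distances~\cite{LPZ}, and the Mizohata--Takeuchi conjecture~\cite{CFK}.

Much less is known about empty copies. Sections of the integer lattice span superlinearly many congruent triangles, but only linearly many of these can be empty, and Brass conjectured that $h(n)=O(n)$. Dumitrescu, Pach, and T\'oth~\cite{DPT} disproved the conjecture by showing that $h(n)=\Omega(n\log n)$. We know of no later improvement, and the question whether $h(n)=n^{1+o(1)}$ appears to have remained open. The results above do not answer it: the point sets in \cite{BG} lie in a region of bounded size, and nothing prevents a copy of the pattern from enclosing many other points.

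We answer the question in the negative, for triangles and for all other patterns. Let $H_S(n)$ be the maximum of $h_{S'}(n)$ over all images $S'$ of $S$ under invertible affine maps. Thus $H_S(n)=h(n)$ when $S$ is the vertex set of a triangle.

\begin{theorem}
\label{thm:main}
For every finite set $S\subset\R^2$ with $|S|\ge2$, there is a constant $\delta_S>0$ such that $H_S(n)\ge n^{1+\delta_S}$ for all sufficiently large $n$. In particular, $h(n)=\Omega(n^{1+\delta})$ for an absolute constant $\delta>0$. Furthermore:
\begin{enumerate}
\item[(a)] $h(n)\ge n^{1.0036}$ for infinitely many $n$;
\item[(b)] there is an absolute constant $c>0$ such that, for each $k\ge3$ and infinitely many $n$, some set of $n$ points spans at least $n^{1+c/\log k}$ pairwise congruent empty convex $k$-gons.
\end{enumerate}
\end{theorem}

The triangles in Theorem~\ref{thm:main} become flatter as $n$ grows. Some degeneration is unavoidable for obtuse triangles, because a fixed one has only linearly many empty copies. Our second result shows that the constant in this linear bound typically grows like a power of the flatness. We identify $\R^2$ with $\C$ and write $T(s,\eps)=\{0,1,s+i\eps\}$.

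\begin{theorem}
\label{thm:fixed}
There is an absolute constant $c>0$ with the following property. For almost every $s\in(0,1)$, all sufficiently small $\eps>0$ (in terms of $s$), and all $n\ge1/\eps$,
\[
\eps^{-c}\,n\le h_{T(s,\eps)}(n)\le16\,\eps^{-1}n.
\]
\end{theorem}

The upper bound here is elementary and is included for comparison; we claim no novelty for it.

\subsection{Proof overview}

We start from the idea of Bhattacharya and Goenka~\cite{BG}. Let $K=F(i)$ be a CM field of degree $2d$, and let $I$ be a fractional ideal containing a large set $U$ of numbers of modulus one. They write the pattern in a basis $\omega_1,\dots,\omega_r$ over the field, take a box in $I^r$, and send $(x_1,\dots,x_r)$ to $\sum_j x_j\omega_j\in\C$. Every $x$ in a smaller box and every $u\in U$ then give a copy of the pattern, rotated by $u$.

To make the copies empty, we flatten the pattern towards the real axis in such a way that the limits of the $\omega_j$ are still linearly independent over $F$. For a triangle the basis is $\{1,s+i\eps\}$, with $s$ transcendental and $\eps$ tiny. The copy given by $(x,u)$ can then contain only points $y$ with $y-x\in uF^r$. We call the set of these points the \emph{shadow} of the copy. The use of nearly degenerate triangles goes back, to our knowledge, to \cite{DPT}.

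The main point is that shadows can be made much smaller than $U$. We choose every $u\in U$ to be \emph{primitive}, in the sense that $uF\cap I=u\cO_F$. A shadow then has at most $A^d$ points, where $A$ does not depend on the number $t$ of split primes used to build $U$. On the other hand, $|U|$ is $2^{td}$ up to a factor of the same kind. For large $t$ we can therefore afford to delete almost all the points at random. Many copies survive with the rest of their shadow deleted, and these copies are empty.

\subsection{Organization}

Section~\ref{sec:prelims} states the results on towers that we use and constructs the primitive directions. Section~\ref{sec:construction} contains the construction, the first assertion of Theorem~\ref{thm:main}, and Theorem~\ref{thm:fixed}. In Section~\ref{sec:examples} we evaluate the exponent in examples, which proves parts (a) and (b).

\begin{note}
We do not determine the exponent of $h(n)$, and we have not optimized the value $1.0036$. Our method also gives no information about $h_S(n)$ for a fixed acute triangle $S$.
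\end{note}

\section{Preliminaries}
\label{sec:prelims}

All totally real fields are regarded as subfields of $\R$, and $\Delta_F$ denotes the absolute value of the discriminant of $F$. We quote two existence results. The first is due to Hajir, Maire, and Ramakrishna~\cite{HMR}, with the congruence condition added in \cite[Proposition~2.3]{ABG}.

\begin{proposition}
\label{prop:tower}
There are a constant $\rho$, an infinite set $\mathcal P$ of primes congruent to $1$ modulo $4$, and totally real fields $\Q=F_0\subset F_1\subset F_2\subset\cdots$ of degrees $d_m=2^m$, such that $\Delta_{F_m}\le\rho^{d_m}$ and every prime in $\mathcal P$ splits completely in every $F_m$.
\end{proposition}

The degrees are not part of the statement in \cite{ABG}. However, the tower constructed there lies in a Galois pro-$2$ extension of $\Q$, so it can be refined into quadratic steps. Complete splitting and the bound on the root discriminant both pass to subfields.

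The second result is needed only in Section~\ref{sec:examples}. It is a special case of \cite[Lemma~12]{Saw}.

\begin{proposition}
\label{prop:Sawin}
Let $T$ be a set of $\ell$ primes congruent to $3$ modulo $4$, with $\ell$ odd, and let $\Sigma$ be a set of $t$ primes congruent to $1$ modulo $4$. Suppose that
\begin{equation}
\label{eqn:GS}
\ell+2t+1\le(\ell-1)^2/4,
\end{equation}
and put $\rho=(4\prod_{q\in T}q)^{1/2}$. Then there are totally real Galois fields $F$ of arbitrarily large degree $d$ with $\Delta_F\le\rho^d$, in which each prime of $\Sigma$ is unramified and has inertia degree at most $2$.
\end{proposition}

Sawin states the discriminant condition as $\Delta_{F(i)}/\Delta_F=\rho^d$. This implies the bound above because $\Delta_F^2$ divides $\Delta_{F(i)}$.

Let $F$ be totally real of degree $d$, and let $K=F(i)\subset\C$. Fix one embedding of $K$ from each conjugate pair, say $\sigma_1,\dots,\sigma_d$, where $\sigma_1$ is the inclusion. Put $\Phi=(\sigma_1,\dots,\sigma_d)\colon K\to\C^d$, and let $\|\cdot\|$ be the maximum norm on $\C^d$. Complex conjugation preserves $K$ and commutes with every $\sigma_j$. A nonzero element of $\cO_F$ has norm at least $1$ in absolute value, so $\Phi(\cO_F)$ is a $1$-separated subset of $\R^d$. Packing unit cubes gives
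\begin{equation}
\label{eqn:pack}
\bigl|\{f\in\cO_F:\|\Phi(f)\|\le R\}\bigr|\le(2R+1)^d\qquad(R>0).
\end{equation}

The next lemma rests on the class group pigeonhole argument of \cite{OpenAI} and \cite[Lemma~2.2]{ABG}, which has its roots in \cite{EV}. The additional feature we need is property~(iii).

\begin{lemma}
\label{lem:directions}
Suppose that $\Delta_F\le\rho^d$. Let $Y$ be a product of distinct primes that are congruent to $1$ modulo $4$ and unramified in $F$, and suppose that at least $\nu d$ prime ideals of $F$ divide $Y$. Then there are a fractional ideal $I$ of $K$ and a finite set $U\subset I$ such that:
\begin{enumerate}
\item[(i)] $|U|\ge2^{\nu d}(12\rho^2)^{-d}$, and $|\sigma_j(u)|=1$ for all $u\in U$ and all $j$;
\item[(ii)] $\|\Phi(x)\|\ge1/Y$ for every nonzero $x\in I$;
\item[(iii)] $F\cap u^{-1}I=\cO_F$ and $u^{-1}I\subseteq Y^{-2}\cO_K$ for every $u\in U$.
\end{enumerate}
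\end{lemma}

\begin{proof}
We first bound the class number $h_K$. By Minkowski's bound, each ideal class contains an integral ideal of norm at most $\Delta_K^{1/2}$. There are at most $\Delta_K\zeta_K(2)$ such ideals. Since $\zeta_K(2)\le\zeta(2)^{2d}\le3^d$ and $\Delta_K\le4^d\Delta_F^2$, we get $h_K\le(12\rho^2)^d$.

Every prime of $F$ dividing $Y$ splits in $K$. Hence $Y\cO_K=\prod_{j=1}^N\fp_j\overline{\fp}_j$ with $2N$ distinct prime factors, where $N\ge\nu d$. For $J\subseteq\{1,\dots,N\}$, put
\[
\fa_J=\prod_{j\in J}\fp_j\prod_{j\notin J}\overline{\fp}_j.
\]
The ideals $\fa_J$ and $\overline{\fa}_J$ are coprime, and their product is $Y\cO_K$. Some ideal class contains at least $2^N/h_K$ of the ideals $\fa_J$. Let $\fb$ be one of these, and write each of them as $\fa_J=\beta_J\fb$ with $\beta_J\in K^\times$. Let $U$ consist of the numbers $u_J=\beta_J/\overline{\beta}_J$, and let $I=\fb^{-2}$. Using $\overline{\fa}_J=Y\fa_J^{-1}$ and $\overline{\fb}=Y\fb^{-1}$, we find that
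\[
u_J\cO_K=\fa_J\,\fb^{-1}\,\overline{\fa}_J^{\,-1}\,\overline{\fb}=\fa_J^2\,I.
\]
So the $u_J$ are distinct elements of $I$. Since $u_J\overline{u}_J=1$, part (i) follows.

The ideal $\fb$ has norm $Y^d$. Thus every nonzero $x\in I$ satisfies $\prod_j|\sigma_j(x)|^2\ge Y^{-2d}$, which gives (ii).

Finally, $u_J^{-1}I=\fa_J^{-2}$ contains $\cO_K$ and is contained in $Y^{-2}\cO_K$. If $f\in F$ lies in $\fa_J^{-2}$, then $f=\overline f$ also lies in $\overline{\fa}_J^{\,-2}$. By coprimality, $f$ is integral. This proves (iii).
\end{proof}

\section{Construction}
\label{sec:construction}

Let $S=\{v_1,\dots,v_k\}\subset\R^2$, where $k\ge2$, and translate $S$ so that $v_1=0$. A \emph{presentation} of $S$ over a totally real field $F$, of \emph{rank} $r$ and \emph{height} $C\ge1$, consists of vectors $w_1,\dots,w_r\in\R^2$ that are linearly independent over $F$, and coefficients $a_{ij}\in\cO_F$, such that
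\[
v_i=\sum_{j=1}^ra_{ij}w_j\qquad\text{and}\qquad\|\Phi(a_{ij})\|\le C
\]
for all $i$ and $j$. Note that $a_{1j}=0$ for every $j$.

Fix $F$, $\rho$, $Y$, $\nu$, $I$, and $U$ as in Lemma~\ref{lem:directions}, together with a presentation of $S$ over $F$. Define
\begin{equation}
\label{eqn:mu}
\begin{split}
\mu&=\nu\log2-\log(12\rho^2)-r\log4-r(k-1)\log(8C+1),\\
W&=(4CY+1)^{2r}.
\end{split}
\end{equation}
Let $\Lambda=\Phi(I)$, which is a lattice in $\C^d$, and let $B(R)=\{z\in\C^d:\|z\|\le R\}$. For $u\in U$ and $1\le i\le k$, put
\[
\varphi_i(u)=\bigl(\Phi(a_{i1}u),\dots,\Phi(a_{ir}u)\bigr)\in\Lambda^r\cap B(C)^r.
\]
For each $u$, these $k$ vectors are distinct and $\varphi_1(u)=0$. Our first step is the averaging argument of \cite{Saw,BG}.

\begin{lemma}
\label{lem:box}
There is a point $b\in(\C^d)^r$ for which the sets
\[
X=(b+\Lambda^r)\cap B(2C)^r\qquad\text{and}\qquad X'=(b+\Lambda^r)\cap B(C)^r
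\]
satisfy $0<|X|\le W^d$ and $|X'|\ge4^{-dr}|X|$.
\end{lemma}

\begin{proof}
Choose $b$ uniformly at random from a fundamental domain of $\Lambda^r$. The expected number of points of $b+\Lambda^r$ in a measurable set is proportional to the volume of the set. Hence $\E|X'|=4^{-dr}\,\E|X|>0$, and so some $b$ has $X\ne\varnothing$ and $|X'|\ge4^{-dr}|X|$.

By Lemma~\ref{lem:directions}(ii), the open polydiscs of radius $1/(2Y)$ around the points of $X$ are disjoint. They lie in $B(2C+1/(2Y))^r$, so comparing volumes gives $|X|\le(4CY+1)^{2dr}$.
\end{proof}

Fix such a point $b$. For $(x,u)\in X'\times U$, define the \emph{vertex set} and the \emph{shadow} of $(x,u)$ by
\[
V(x,u)=\{x+\varphi_i(u):1\le i\le k\},\qquad N(x,u)=\{y\in X:y-x\in\Phi(uF)^r\}.
\]
Then $|V(x,u)|=k$ and $V(x,u)\subseteq N(x,u)$. The following bound does not involve $Y$, and this is what makes the construction work.

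\begin{lemma}
\label{lem:shadow}
Every shadow has at most $M=(8C+1)^{dr}$ elements.
\end{lemma}

\begin{proof}
Let $y\in N(x,u)$, and write $y_j-x_j=\Phi(uf_j)$ with $f_j\in F$. Since $y_j-x_j\in\Lambda$, we have $uf_j\in I$. Hence $f_j\in\cO_F$ by Lemma~\ref{lem:directions}(iii). All conjugates of $u$ have modulus one, so $\|\Phi(f_j)\|=\|y_j-x_j\|\le4C$. By \eqref{eqn:pack}, there are at most $(8C+1)^d$ choices for each $f_j$.
\end{proof}

Given $Z\subseteq X$, we say that a pair $(x,u)\in X'\times U$ is \emph{clean} if $Z\cap N(x,u)=V(x,u)$.

\begin{lemma}
\label{lem:thin}
There is a nonempty set $Z\subseteq X$ with at least $\frac14e^{\mu d}|Z|$ clean pairs.
\end{lemma}

\begin{proof}
Include each point of $X$ in $Z$ independently with probability $1/M$. By Lemma~\ref{lem:shadow}, a given pair is clean with probability at least $M^{-k}(1-1/M)^M\ge M^{-k}/4$. Since $\E|Z|=|X|/M$, the expected number of clean pairs is at least
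\[
\frac{|X'|\,|U|}{4M^k}\ge\frac{|U|}{4\cdot4^{dr}M^{k-1}}\,\E|Z|\ge\frac14e^{\mu d}\,\E|Z|,
\]
by Lemma~\ref{lem:box}, Lemma~\ref{lem:directions}(i), and \eqref{eqn:mu}. The outcome $Z=\varnothing$ contributes zero to both sides, so some nonempty $Z$ has the required property.
\end{proof}

Fix such a set $Z$. We now map it to the plane. Choose a linear functional $\xi\colon\R^2\to\R$ for which $\xi(w_1),\dots,\xi(w_r)$ are linearly independent over $F$. This is possible because each nonzero $(f_j)\in F^r$ gives a nonzero vector $\sum_jf_jw_j$, and hence excludes only one line of functionals, while $F^r$ is countable. Let $\eta$ be a linear functional that is not a real multiple of $\xi$. For $\eps\ge0$, define $L_\eps\colon\R^2\to\C$ and $\Pi_\eps\colon(\C^d)^r\to\C$ by
\[
L_\eps(v)=\xi(v)+i\eps\,\eta(v),\qquad\Pi_\eps(x)=\sum_{j=1}^r\pi_1(x_j)\,L_\eps(w_j),
\]
where $\pi_1$ denotes the first coordinate on $\C^d$. The map $L_\eps$ is invertible for $\eps>0$. Since the $a_{ij}$ are real and $L_\eps$ is $\R$-linear,
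\begin{equation}
\label{eqn:copy}
\Pi_\eps(x+\varphi_i(u))=\Pi_\eps(x)+u\,L_\eps(v_i).
\end{equation}
Thus $\Pi_\eps(V(x,u))$ is a congruent copy of $L_\eps(S)$.

Given $x,y\in X$ and $u\in U$, write $y_j-x_j=\Phi(ug_j)$ with $g_j\in u^{-1}I$. Then
\begin{equation}
\label{eqn:diff}
u^{-1}\bigl(\Pi_\eps(y)-\Pi_\eps(x)\bigr)=\sum_{j=1}^rg_j\,L_\eps(w_j).
\end{equation}
The real and imaginary parts of each $g_j$ lie in $F$. If $x\in X'$, then $y\in N(x,u)$ exactly when $\im g_j=0$ for all $j$.

\begin{lemma}
\label{lem:flat}
For all sufficiently small $\eps>0$, the following two statements hold:
\begin{enumerate}
\item[(i)] $\Pi_\eps$ is injective on $Z$;
\item[(ii)] for every clean pair $(x,u)$, the set $\Pi_\eps(V(x,u))$ is empty in $\Pi_\eps(Z)$.
\end{enumerate}
Moreover, for any $\eps>0$ satisfying \textup{(i)} and \textup{(ii)}, the set $P=\Pi_\eps(Z)$ contains at least $e^{\mu d}|P|/(4\,k!)$ empty congruent copies of $L_\eps(S)$.
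\end{lemma}

\begin{proof}
At $\eps=0$, the right side of \eqref{eqn:diff} has real part $\sum_j\xi(w_j)\re g_j$ and imaginary part $\sum_j\xi(w_j)\im g_j$. By the choice of $\xi$, both vanish only if all the $g_j$ are zero. So $\Pi_0$ is injective on the finite set $Z$, and (i) follows by continuity.

Let $(x,u)$ be clean and let $y\in Z\setminus V(x,u)$. Then $y\notin N(x,u)$, so some $\im g_j$ is nonzero. Therefore the imaginary part of \eqref{eqn:diff} has a nonzero limit as $\eps\to0$. The imaginary parts of the points of $\conv L_\eps(S)$ tend to zero uniformly. By \eqref{eqn:copy}, the point $\Pi_\eps(y)$ lies outside the convex hull of $\Pi_\eps(V(x,u))$ for all small $\eps$. There are finitely many triples $(x,u,y)$, so (ii) follows.

For the last assertion, note that the ordered tuple of the $k$ points in \eqref{eqn:copy} determines the clean pair $(x,u)$. Indeed, its first entry determines $x$ by (i), and the difference of its first two entries is $uL_\eps(v_2)$, where $L_\eps(v_2)\ne0$. So each copy arises from at most $k!$ clean pairs, and Lemma~\ref{lem:thin} gives the bound.
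\end{proof}

\subsection{Infinitely many values of $n$}

We summarize what the construction gives along a family of fields.

\begin{proposition}
\label{prop:subseq}
Fix $\rho$, $Y$, $\nu$, $r$, and $C$ with $\mu>0$. Suppose that there are fields $F$ of arbitrarily large degree that satisfy the hypotheses of Lemma~\ref{lem:directions} and over which $S$ has a presentation of rank $r$ and height $C$. Then, for each $\delta<\mu/\log W$, we have $H_S(n)\ge n^{1+\delta}$ for infinitely many $n$.
\end{proposition}

\begin{proof}
For each such field, Lemma~\ref{lem:flat} gives a set of $n\le W^d$ points with at least
\[
\frac{e^{\mu d}\,n}{4\,k!}\ge\frac{n^{1+\mu/\log W}}{4\,k!}
\]
empty congruent copies of an affine image of $S$. There are at most $n^k$ copies, so $n\to\infty$ as $d\to\infty$. The constant factor is absorbed because $\delta<\mu/\log W$.
\end{proof}

\subsection{All large values of $n$}

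As in \cite{BG}, we fill the gaps between consecutive fields by taking many translates of one configuration.

\begin{lemma}
\label{lem:pad}
Suppose that a nonempty set $P$ contains at least $\gamma|P|$ empty congruent copies of $S'$. Then $h_{S'}(n)\ge\gamma n/2$ for all $n\ge|P|$.
\end{lemma}

\begin{proof}
Take $\lfloor n/|P|\rfloor\ge n/(2|P|)$ translates of $P$ with pairwise disjoint convex hulls, and put the remaining points outside all these hulls. A copy that is empty in one translate is empty in the union.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Take the tower of Proposition~\ref{prop:tower}, and let $F_\infty$ be the union of its fields. Choose a basis $w_1,\dots,w_r$ of the $F_\infty$-span of $S$ in $\R^2$. After dividing the basis by a positive integer, we may assume that the coordinates $a_{ij}$ of the points of $S$ lie in $\cO_{F_{m_0}}$ for some $m_0$. Let $C\ge1$ bound the absolute values of all their conjugates. This gives a presentation of rank $r$ and height $C$ over $F_m$ for every $m\ge m_0$.

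Now let $Y$ be a product of $t$ distinct primes from $\mathcal P$, so that we may take $\nu=t$ in every $F_m$. None of $\rho$, $r$, $k$, and $C$ depends on $t$. By \eqref{eqn:mu}, we can therefore fix $t$ so large that $\mu>0$.

Given $n\ge W^{d_{m_0}}$, let $m$ be the largest index with $W^{d_m}\le n$. Then $m\ge m_0$ and $n<W^{2d_m}$. Applying Lemmas~\ref{lem:flat} and~\ref{lem:pad} with $F=F_m$ gives
\[
H_S(n)\ge\frac{e^{\mu d_m}\,n}{8\,k!}\ge\frac{n^{1+\mu/(2\log W)}}{8\,k!}.
\]
Hence $\delta_S=\mu/(3\log W)$ has the required property.
\end{proof}

\subsection{A fixed flat triangle}

For Theorem~\ref{thm:fixed} we need a quantitative form of Lemma~\ref{lem:flat}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fixed}]
Let $S=\{0,w_1,w_2\}$, where $w_1,w_2$ is the standard basis of $\R^2$. This is a presentation with $r=2$ and $C=1$ over every field. Use the tower of Proposition~\ref{prop:tower}, and fix $Y$ as in the preceding proof so that $\mu>0$. For $s\in(0,1)$, take $\xi(v)=v^{(1)}+sv^{(2)}$ and $\eta(v)=v^{(2)}$, where $v^{(1)},v^{(2)}$ are the coordinates of $v$. Then $L_\eps(S)=T(s,\eps)$. The set $Z$ and its clean pairs do not depend on $s$ or $\eps$.

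Put $D=16Y^2+1$. For $F=F_m$ and $d=d_m$, define
\[
\mathcal A_m=\{a\in(2Y^2)^{-1}\cO_F:\|\Phi(a)\|\le4\}.
\]
By \eqref{eqn:pack}, $|\mathcal A_m|\le D^d$. If $a\in\mathcal A_m$ is nonzero, then $2Y^2a$ is a nonzero algebraic integer whose conjugates have absolute value at most $8Y^2$. Taking its norm shows that $|a|\ge(8Y^2)^{-d}\ge D^{-d}$.

For a nonzero pair $(a,a')\in\mathcal A_m^2$, the set of $s$ with $|a+sa'|<D^{-4d}$ is therefore empty if $a'=0$, and has measure at most $2D^{-3d}$ otherwise. The union of these sets over all pairs has measure at most $2D^{-d}$. By the Borel--Cantelli lemma, almost every $s$ has the following property for all large $m$:
\begin{equation}
\label{eqn:dioph}
|a+sa'|\ge D^{-4d_m}\qquad\text{for all }(a,a')\in\mathcal A_m^2\setminus\{(0,0)\}.
\end{equation}

Fix such an $s$. Given a small $\eps>0$, let $m$ be the largest index with $5\eps<D^{-4d_m}$, and write $d=d_m$. If $\eps$ is small enough, then $m$ exists and \eqref{eqn:dioph} holds. We verify statements (i) and (ii) of Lemma~\ref{lem:flat} for this $\eps$.

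The numbers $g_1,g_2$ in \eqref{eqn:diff} lie in $Y^{-2}\cO_K$ by Lemma~\ref{lem:directions}(iii), and they satisfy $\|\Phi(g_j)\|\le4$. So their real and imaginary parts belong to $\mathcal A_m$. The right side of \eqref{eqn:diff} equals $g=g_1+g_2(s+i\eps)$. If $(\im g_1,\im g_2)\ne(0,0)$, then
\[
|\im g|\ge|\im g_1+s\im g_2|-\eps|g_2|\ge D^{-4d}-4\eps>\eps.
\]
In the same way, $|\re g|>\eps$ if $(\re g_1,\re g_2)\ne(0,0)$. Together these give (i). The first also gives (ii), because $\conv T(s,\eps)$ lies in the strip $0\le\im z\le\eps$.

We obtain a set $P$ with at least $e^{\mu d}|P|/24$ empty congruent copies of $T(s,\eps)$, and
\[
|P|\le(4Y+1)^{4d}\le D^{4d}<1/\eps.
\]
The maximality of $m$ gives $D^{8d}\ge1/(5\eps)$. By Lemma~\ref{lem:pad}, for every $n\ge1/\eps$,
\[
h_{T(s,\eps)}(n)\ge\frac{e^{\mu d}\,n}{48}\ge\frac{(5\eps)^{-\mu/(8\log D)}}{48}\,n.
\]
For small $\eps$, this is at least $\eps^{-c}n$ with $c=\mu/(9\log D)$.
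\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fixed}]
Write $z=s+i\eps$ and $\alpha=\arg z$, and assume that $\eps^2<s(1-s)$. Then the angle of $T(s,\eps)$ at $z$ is obtuse, so every point of the side from $z$ to $1$ has modulus at least $|z|$. It follows that, for $0<\theta\le\alpha$, the point $e^{-i\theta}z$ lies in $\conv T(s,\eps)$. It is not a vertex, since $0<|z|<1$.

Now consider the empty copies of a given orientation in which a given point plays the role of $0$. By the previous paragraph, any two of them differ by a rotation through more than $\alpha$, so there are at most $2\pi/\alpha$ of them. There are two orientations and $n$ points, and $\alpha\ge\arctan\eps\ge\pi\eps/4$. Hence $h_{T(s,\eps)}(n)\le4\pi n/\alpha\le16n/\eps$.
\end{proof}

\section{Examples}
\label{sec:examples}

We now compute exponents for patterns with integer coordinates. Suppose that $S$ contains the origin and that all its coordinates are integers of absolute value at most $C$. The standard basis then gives a presentation of rank $2$ and height $C$ over every totally real field.

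Let $T$ and $\Sigma$ be as in Proposition~\ref{prop:Sawin}, and put $Y=\prod_{p\in\Sigma}p$. The inertia degrees are at most $2$, so we may take $\nu=t/2$. By Proposition~\ref{prop:subseq}, $H_S(n)\ge n^{1+\delta}$ for infinitely many $n$ whenever
\begin{equation}
\label{eqn:delta}
0<\delta<\frac{\frac t2\log2-\log\bigl(48\prod_{q\in T}q\bigr)-2\log4-2(k-1)\log(8C+1)}{4\log(4CY+1)}.
\end{equation}

\begin{example}[Triangles]
\label{ex:triangle}
Take $S=\{(0,0),(1,0),(0,1)\}$, so that $k=3$ and $C=1$. Let $T$ consist of the $\ell=619$ primes below $10^4$ that are congruent to $3$ modulo $4$. Let $\Sigma$ consist of the $t=39175$ primes below $10^6$ that are congruent to $1$ modulo $4$. Condition \eqref{eqn:GS} holds, since $78970\le95481$. We have
\[
\frac t2\log2>13577,\qquad\log\Bigl(48\prod_{q\in T}q\Bigr)\le\log48+619\log10^4<5706,
\]
and $2\log4+4\log9<12$. Also $\log Y\le39175\log10^6<541224$. The right side of \eqref{eqn:delta} therefore exceeds
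\[
\frac{7859}{4\cdot541226}>0.00363.
\]
This proves Theorem~\ref{thm:main}(a).
\end{example}

\begin{example}[Parallelograms and hexagons]
The unit square has $k=4$ and $C=1$. The affinely regular hexagon with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(2,2)$, $(1,2)$, $(0,1)$ has $k=6$ and $C=2$. With $T$ and $\Sigma$ as in Example~\ref{ex:triangle}, in both cases the numerator in \eqref{eqn:delta} exceeds $7839$ and the denominator is less than $4\cdot541227$. So the exponent $1.0036$ is also attained by empty congruent parallelograms and by empty congruent affinely regular hexagons.
\end{example}

\begin{example}[Convex polygons]
For $k\ge3$, the set $S=\{(j,j^2):0\le j<k\}$ is in convex position, as are its affine images, and we may take $C=k^2$. Let $A$ be a large absolute constant, let $\ell$ be the least odd integer exceeding $Ak$, and put $t=\lfloor\ell^2/10\rfloor$. Then \eqref{eqn:GS} holds. Let $T$ and $\Sigma$ consist of the smallest primes in their residue classes. The prime number theorem for progressions modulo $4$ gives
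\[
\sum_{q\in T}\log q=O(\ell\log\ell)\qquad\text{and}\qquad\log Y=O(t\log t).
\]
The numerator in \eqref{eqn:delta} is thus at least $\frac t2\log2-O(\ell\log\ell)$, which exceeds $t/4$ if $A$ is large enough. The denominator is $O(t\log t)=O(t\log k)$. Hence we may take $\delta=c/\log k$ for an absolute constant $c>0$. This proves Theorem~\ref{thm:main}(b).
\end{example}

\begin{thebibliography}{99}

\bibitem{ABG}
N.~Alon, T.~F. Bloom, W.~T. Gowers, D.~Litt, W.~Sawin, A.~Shankar, J.~Tsimerman, V.~Wang, and M.~M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695, 2026.

\bibitem{BG}
S.~Bhattacharya and R.~Goenka, \emph{Congruent copies of finite patterns in planar point sets}, arXiv preprint, June 2026.

\bibitem{BSSZ}
T.~F. Bloom, W.~Sawin, C.~Schildkraut, and D.~Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781, 2026.

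\bibitem{Bra}
P.~Brass, \emph{Combinatorial geometry problems in pattern recognition}, Discrete Comput. Geom. \textbf{28} (2002), 495--510.

\bibitem{BMP}
P.~Brass, W.~Moser, and J.~Pach, \emph{Research problems in discrete geometry}, Springer, New York, 2005.

\bibitem{BP}
P.~Brass and J.~Pach, \emph{Problems and results on geometric patterns}, Graph Theory and Combinatorial Optimization, Springer, New York, 2005, pp.~17--36.

\bibitem{CFK}
H.~Cairo, I.~Gottlieb Fenves, V.~Kova\v{c}, I.~Oliveira, D.~Zakharov, and R.~Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465, 2026.

\bibitem{DPT}
A.~Dumitrescu, J.~Pach, and G.~T\'oth, \emph{The maximum number of empty congruent triangles determined by a point set}, Rev. Roumaine Math. Pures Appl. \textbf{50} (2005), 613--618.

\bibitem{EV}
J.~S. Ellenberg and A.~Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007), Art. ID rnm002.

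\bibitem{Erd}
P.~Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{HMR}
F.~Hajir, C.~Maire, and R.~Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021), 321--345.

\bibitem{LPZ}
S.~Lee, C.~Pohoata, and D.~G. Zhu, \emph{The Minkowski grid has robustly many repeated distances}, arXiv:2607.05374, 2026.

\bibitem{OpenAI}
OpenAI, \emph{Planar point sets with many unit distances}, preprint, 2026.

\bibitem{Poh}
C.~Pohoata, \emph{Split primes and the Elekes--R\'onyai problem}, arXiv:2606.13619, 2026.

\bibitem{Saw}
W.~Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579, 2026.

\bibitem{SST}
J.~Spencer, E.~Szemer\'edi, and W.~T. Trotter, \emph{Unit distances in the Euclidean plane}, Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, London, 1984, pp.~293--303.

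\end{thebibliography}

\end{document}
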